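\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\Nb}{\mathrm{Nb}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Quasi-minimal enumeration degrees]{Quasi-minimal enumeration degrees in Urysohn and submetrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every point of a $T_0$-space with an enumerated subbase has an enumeration degree. Given a class $\LL$ of topological spaces, such a space $X$ is {\em $\LL$-quasi-minimal} if for any countably many spaces from $\LL$, with arbitrarily enumerated subbases, some point of $X$ has a nonzero degree that bounds no nonzero degree of a point of those spaces.

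We construct a Urysohn space which is submetrizable-quasi-minimal and a submetrizable space which is metrizable-quasi-minimal. This settles the two remaining cases of the problem, originating in the work of Kihara, Ng and Pauly, of distinguishing the classical separation axioms by quasi-minimal degrees. We also distinguish $T_1$ from $T_2$, and $S(n)$ from $S(n+1)$ for every $n\ge 1$. All these examples are effective quasi-Polish spaces.
\end{abstract}
\maketitle

\section{Introduction}

By a {\em represented space} we mean a $T_0$-space $X$ together with a sequence $(B_i)_{i\in\w}$ of possibly empty open sets generating its topology. A point $x\in X$ is determined by the set $\Nb(x)=\{i\in\w:x\in B_i\}$, and the {\em degree} of $x$ is the enumeration degree of this set. Recall that an {\em enumeration operator} is a computably enumerable (c.e.) set $\Phi$ of pairs $(i,E)$ with $i\in\w$ and $E\subseteq\w$ finite. It acts by the rule $\Phi(A)=\{i:(i,E)\in\Phi\mbox{ for some }E\subseteq A\}$, and $A'\le_e A$ means that $A'=\Phi(A)$ for some $\Phi$.

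The points of the Cantor cube have the total degrees, and the points of the Hilbert cube have the continuous degrees of Miller \cite{Miller}; see \cite{KP}. Medvedev \cite{Med} discovered nonzero enumeration degrees that bound no nonzero total degree. Kihara, Ng and Pauly \cite{KNP} replaced the Cantor cube in this notion by arbitrary represented spaces.

\begin{definition}\label{d:qm} Let $\Y$ be a family of represented spaces, $\LL$ a class of topological spaces, and $A\subseteq\w$.
\begin{itemize}
\item A point $x$ of a represented space is {\em $\Y$-quasi-minimal over $A$} if $\Nb(x)\not\le_e A$ and for all $y\in Y\in\Y$ the relation $\Nb(y)\le_e\Nb(x)\oplus A$ implies $\Nb(y)\le_e A$.
\item A represented space is {\em $\LL$-quasi-minimal over $A$} if it contains such a point for every countable family $\Y$ of represented spaces that belong to $\LL$.
\end{itemize}
For $A=\emptyset$ the words ``over $A$'' are omitted.
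\end{definition}

No effectivity or definability is required of the members of $\Y$. Some restriction on the size of $\Y$ is necessary, since every degree occurs in a one-point space.

A central theme of \cite{KNP} is how far the degrees of points distinguish the links of the chain
$$\mbox{metrizable}\ \Rightarrow\ \mbox{submetrizable}\ \Rightarrow\ \mbox{Urysohn}\ \Rightarrow\ \mbox{Hausdorff}\ \Rightarrow\ T_1\ \Rightarrow\ T_0.$$
Here a space is {\em submetrizable} if it has a coarser metrizable topology, and {\em Urysohn} (or $T_{2.5}$) if distinct points have disjoint closed neighborhoods. In its strong form the problem asks whether each class in the chain contains a space that is quasi-minimal for the preceding class.

In \cite{KNP} this was proved for the pair $(T_0,T_1)$, and for the pair $(T_1,T_2)$ with respect to effective Hausdorff spaces. It was also shown there that no represented Urysohn space realizes all degrees of the countable power of the Golomb space, and that no represented metrizable space realizes all degrees of the submetrizable Gandy--Harrington space. The closest work to ours is the thesis of Jacobsen-Grocott \cite{JG}.\footnote{The results of \cite{JG} are quoted from memory, without their numbers. No proof below depends on them.} He obtained a Hausdorff-quasi-minimal $T_1$-space and proved that the power of the Golomb space is Urysohn-quasi-minimal; these two spaces are not quasi-Polish. He also showed that the degrees of two Urysohn spaces from \cite{KNP} cannot all be realized in a submetrizable space. To our knowledge, the strong form of the problem has remained open for the two leftmost implications.

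We settle both of them, and we split the gap between Urysohn and submetrizable spaces into infinitely many steps. For $n\ge1$, a space is an {\em $S(n)$-space} (cf. \cite{Vig}, \cite{PV}) if for any distinct points $p,q$ there are open sets $U_1,\dots,U_n$ such that
$$p\in U_1,\qquad \overline{U_i}\subseteq U_{i+1}\ \mbox{ for }1\le i<n,\qquad q\notin\overline{U_n}.$$
Thus $S(1)$ means Hausdorff, $S(2)$ means Urysohn, and a submetrizable space is $S(n)$ for all $n$.

A represented space $X$ is {\em effective quasi-Polish} (see \cite{dB}, \cite{dBPS}, \cite{HRSS}) if it has a dense sequence of points $x_k$ with uniformly c.e. sets $\Nb(x_k)$, and the family $\{\Nb(x):x\in X\}$ is defined by a computable list of implications $J\in\mathcal U\Rightarrow J\in\mathcal V$, where $\mathcal U,\mathcal V$ are c.e. unions of sets $\{J\subseteq\w:E\subseteq J\}$ with $E$ finite.

\begin{theorem}\label{t:main} For each of the following pairs of classes $\K,\LL$ there exists an effective quasi-Polish space that belongs to $\K$ and is $\LL$-quasi-minimal:
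\begin{enumerate}
\item $\K$ consists of the $T_1$-spaces and $\LL$ of the Hausdorff spaces;
\item $\K$ consists of the $S(n)$-spaces and $\LL$ of the $S(n+1)$-spaces, where $n\ge1$ is arbitrary;
\item $\K$ consists of the spaces that are $S(n)$ for all $n$, and $\LL$ of the submetrizable spaces;
\item $\K$ consists of the submetrizable spaces and $\LL$ of the metrizable spaces.
\end{enumerate}
In cases {\rm(1)--(3)} the space is $\LL$-quasi-minimal over every set $A\subseteq\w$.
\end{theorem}

The last sentence cannot be extended to case (4); see Proposition~\ref{p:oracle}. We prove Theorem~\ref{t:main} in Section~\ref{s:main}. Before that, in Section~\ref{s:powers} we show that connectedness properties of a countable space make the generic points of its power quasi-minimal, and in Section~\ref{s:trees} we construct countable spaces with these properties inside well separated quasi-Polish spaces.

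\section{Quasi-minimal points in powers of countable spaces}\label{s:powers}

Subspaces of a represented space carry the restricted subbase. The power $X^\w$ is represented by the sets $\{x:x(k)\in B_i\}$, so that $\Nb(x)=\{\langle k,i\rangle:x(k)\in B_i\}$. The same formula defines $\Nb(\sigma)$ for a finite sequence $\sigma$ of points. We write $\sigma\sqsubseteq\tau$ if $\sigma$ is an initial segment of $\tau$. A {\em tree} is a set of finite sequences closed under initial segments.

A {\em computable countable space} is a represented space $Z$ with a bijective enumeration of its points by $\w$ for which the relation $z\in B_i$ is decidable. Through this enumeration we speak of computable and arithmetical subsets of $Z$ and $Z^{<\w}$.

Fix such a space $Z$ and a nonempty computable tree $T\subseteq Z^{<\w}$ in which every node has two incomparable extensions. Let $P\subseteq Z^\w$ be the set of infinite branches of $T$, and put $P_\sigma=\{x\in P:\sigma\sqsubseteq x\}$ for $\sigma\in T$. Topological terms refer to the topology inherited from the power $Z^\w$ of the space $Z$. The sets $P_\sigma$ generate a stronger topology on $P$, which is Polish and has no isolated points. We call it {\em fine}, and always mention it explicitly. A property holds for a {\em generic} point of $P$ if it holds on a finely comeager set. A set $D\subseteq P$ is {\em full above} $\sigma\in T$ if $D\cap P_\sigma$ is finely dense in $P_\sigma$, and {\em full} if it is finely dense in $P$.

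Given a set $A\subseteq\w$, an enumeration operator $\Phi$ and a represented space $Y$ with subbase $(B^Y_i)_{i\in\w}$, put
$$
\begin{aligned}
G_i&=\{x\in P:i\in\Phi(\Nb(x)\oplus A)\},\\
D&=\{x\in P:\Phi(\Nb(x)\oplus A)=\Nb(y)\mbox{ for some }y\in Y\},
\end{aligned}
$$
and let $F:D\to Y$ send $x$ to this unique $y$. The sets $G_i$ are open in $P$ and $F^{-1}(B^Y_i)=D\cap G_i$. Hence $F$ is continuous. Since $Y$ is arbitrary, $D$ need not have the Baire property, so our arguments will use only its density.

\begin{lemma}\label{l:criterion} Let $\Y$ be a countable family of represented spaces and $A\subseteq\w$. Suppose that for every $Y\in\Y$, every operator $\Phi$ and every $\sigma\in T$ above which $D$ is full, there is an extension $\tau\in T$ of $\sigma$ such that
\begin{itemize}
\item[$(*)$] for each $i\in\w$ the set $G_i\cap P_\tau$ is either empty or finely dense in $P_\tau$.
\end{itemize}
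Then a generic point of $P$ is $\Y$-quasi-minimal over $A$. Moreover, $(*)$ holds whenever $D$ is full above $\tau$ and $F$ is constant on $D\cap P_\tau$.
\end{lemma}

\begin{proof} Fix $Y$ and $\Phi$. If $\tau$ satisfies $(*)$, then for a generic $x\in P_\tau$ the set $\Phi(\Nb(x)\oplus A)$ equals
$$\{i:G_i\cap P_\tau\ne\emptyset\}=\bigcup\{\Phi(\Nb(\tau')\oplus A):\tau\sqsubseteq\tau'\in T\},$$
and this set is enumeration reducible to $A$. Every node of $T$ has an extension $\tau$ that satisfies either $(*)$ or $D\cap P_\tau=\emptyset$. So for a generic $x\in P$, either $x\notin D$ or $\Nb(F(x))\le_eA$. There are countably many pairs $(Y,\Phi)$, and only countably many $x$ with $\Nb(x)\le_eA$. This proves the first assertion.

Under the last hypothesis, a nonempty set $G_i\cap P_\tau$ meets $D$ because it is finely open. Since $F$ is constant on $D\cap P_\tau$, it then contains the whole finely dense set $D\cap P_\tau$.
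\end{proof}

In the rest of this section $T=Z^{<\w}$ and $P=Z^\w$.

The {\em $\theta$-closure} $\theta(E)$ of a subset $E$ of a topological space consists of the points all of whose closed neighborhoods meet $E$ \cite{Vel}. This operation is monotone, $\theta(V)=\overline V$ for open $V$, and $f(\theta(E))\subseteq\theta(f(E))$ for continuous $f$. Its $m$-th iterate is denoted by $\theta^m$.

\begin{definition} A topological space $X$ is {\em $n$-Brown} if $\theta^{n+1}(V)=X$ for every nonempty open set $V\subseteq X$.
\end{definition}

A space is $1$-Brown exactly when the closures of any two nonempty open sets meet. These are the Brown spaces of \cite{CLP}.

\begin{lemma}\label{l:brown} If $Z$ is $n$-Brown and $D\subseteq Z^\w$ is full, then every continuous map from $D$ to an $S(n+1)$-space is constant.
\end{lemma}

\begin{proof} For $E_0,\dots,E_{k-1}\subseteq Z$ write $D(E_0,\dots,E_{k-1})=\{x\in D:x(i)\in E_i\mbox{ for }i<k\}$. We first check that
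\begin{equation}\label{eq:theta}
D(\theta(E_0),\dots,\theta(E_{k-1}))\subseteq\theta(D(E_0,\dots,E_{k-1})),
\end{equation}
where the right-hand side is computed in $D$. Let $x$ belong to the left-hand side and let $W=D(W_0,\dots,W_{l-1})$, $l\ge k$, be a basic neighborhood of $x$. By fullness there is $y\in D$ with $y(i)\in\overline{W_i}\cap E_i$ for $i<k$ and $y(i)\in W_i$ for $k\le i<l$. If $D(W_0',\dots,W'_{m-1})$, $m\ge l$, is a basic neighborhood of $y$, then $W_i'\cap W_i\ne\emptyset$ for $i<l$, so this neighborhood meets $W$, again by fullness. Thus $y\in\overline W\cap D(E_0,\dots,E_{k-1})$, which proves \eqref{eq:theta}. Applying \eqref{eq:theta} $n+1$ times to a nonempty basic open set, we see that $D$ is $n$-Brown.

Now let $f$ be a continuous map from $D$ to an $S(n+1)$-space, and suppose that $p,q\in f(D)$ are distinct. Take $U_1,\dots,U_{n+1}$ as in the definition of $S(n+1)$. Since $\theta(\overline{U_i})\subseteq\theta(U_{i+1})=\overline{U_{i+1}}$, induction gives $\theta^i(U_1)\subseteq\overline{U_i}$. Hence
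$$q\in f(D)=f\big(\theta^{n+1}(f^{-1}(U_1))\big)\subseteq\theta^{n+1}(U_1)\subseteq\overline{U_{n+1}},$$
a contradiction.
\end{proof}

For $w\in P_\sigma$ let $M_\sigma(w)$ be the set of all $x\in P_\sigma$ that differ from $w$ in finitely many coordinates. It is countable and finely dense in $P_\sigma$.

\begin{lemma}\label{l:baire} Let $I\subseteq\w\times\{\tau:\sigma\sqsubseteq\tau\}$ be such that each set $H_m=\bigcup\{P_\tau:(m,\tau)\in I\}$ is finely dense in $P_\sigma$. Then there is $w\in P_\sigma$, computable from $I$, with $M_\sigma(w)\subseteq\bigcap_{m\in\w}H_m$.
\end{lemma}

\begin{proof} Build $w$ by finite extensions, starting from $\sigma$ and running through all pairs $(m,u)$ with $\sigma\sqsubseteq u\in Z^{<\w}$. At the step for $(m,u)$, extend the current sequence to length at least $|u|$. Then extend it further so that, after its first $|u|$ terms are overwritten by $u$, it extends some $\tau$ with $(m,\tau)\in I$. Such an extension exists by the density of $H_m$ and can be found by search.
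\end{proof}

\begin{lemma}\label{l:connected} If $Z$ is connected and $D\subseteq Z^\w$ is full, then every continuous map from $D$ to a submetrizable space is constant.
\end{lemma}

\begin{proof} It suffices to consider a continuous function $f:D\to\IR$. Let $H_m$ be the union of all nonempty open sets $U\subseteq Z^\w$ such that $f(U\cap D)$ has diameter less than $2^{-m}$. The set $H=\bigcap_mH_m$ contains $D$. As $D$ is dense, $f$ extends to a continuous function $\bar f:H\to\IR$, whose value at $x$ is the limit of the Cauchy filter base formed by the sets $f(U\cap D)$, where $U$ is a neighborhood of $x$.

Each $H_m$ is finely open and finely dense, so Lemma~\ref{l:baire} gives $w$ with $M=M_\emptyset(w)\subseteq H$. If we vary one coordinate of a point of $M$, then $\bar f$ becomes a continuous real function on the countable connected space $Z$, and so it is constant. Therefore $\bar f$ is constant on $M$. Since $M$ is dense, $\bar f$ is constant on $H$.
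\end{proof}

We call $Z$ {\em arithmetically connected} if $\emptyset$ and $Z$ are its only arithmetical clopen subsets. Such a space may have many continuous real functions, so the next lemma has to use the effectivity of $\Phi$.

\begin{lemma}\label{l:arith} Assume that $Z$ is arithmetically connected, $A=\emptyset$, the space $Y$ is regular, and $(B_i^Y)_{i\in\w}$ is a base of $Y$. If the set $D$ determined by $Y$ and $\Phi$ is full above $\sigma$, then $(*)$ holds for $\tau=\sigma$.
\end{lemma}

\begin{proof} We work in $P_\sigma$ and write $G_i$ and $D$ for the traces of these sets on $P_\sigma$. Put
$$G_{i,j}=G_i\cup\bigcup\{G_l:G_l\cap G_j=\emptyset\},$$
and write $j\ll i$ if $G_{i,j}$ is finely dense in $P_\sigma$. Let $H_i$ be the union of the sets $G_j$ with $j\ll i$ and of the fine interior of $P_\sigma\setminus G_i$.

\begin{claim}\label{cl:dense} Each set $H_i$ is finely dense in $P_\sigma$.
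\end{claim}

\begin{proof} Let $\sigma\sqsubseteq\tau$. If $P_\tau$ misses $G_i$, then $P_\tau\subseteq H_i$. Otherwise pick $x\in D\cap P_\tau\cap G_i$ and use regularity to find $j$ with $F(x)\in B_j^Y\subseteq\overline{B_j^Y}\subseteq B_i^Y$. For every $x'\in D\setminus G_i$ there is $l$ with $F(x')\in B_l^Y$ and $B_l^Y\cap B_j^Y=\emptyset$. The open set $G_l\cap G_j$ misses $D$, so it is empty, and $x'\in G_{i,j}$. Thus $D\subseteq G_{i,j}$. Consequently $j\ll i$ and $x\in G_j\subseteq H_i$.
\end{proof}

The sets $G_i$ are uniformly c.e. unions of sets $P_\tau$, and the definitions of $G_{i,j}$, $\ll$ and $H_i$ do not mention $Y$. Hence $\ll$ is arithmetical, and all the sets $H_i$ and $G_{i,j}$ are unions of sets $P_\tau$ listed by a single arithmetical relation. By Claim~\ref{cl:dense} and Lemma~\ref{l:baire}, there is an arithmetical $w\in P_\sigma$ such that $M=M_\sigma(w)$ is contained in all $H_i$ and in all $G_{i,j}$ with $j\ll i$.

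Give $M$ the topology $\mu$ generated by the sets $M\cap G_i$. It is coarser than the topology inherited from $Z^\w$. If $x\in M\cap G_i$, then $x\in H_i$ yields $j\ll i$ with $x\in G_j$. The inclusion $M\subseteq G_{i,j}$ shows that the $\mu$-closure of $M\cap G_j$ lies in $G_i$. Passing to finite intersections, we see that in $(M,\mu)$ every neighborhood of a point contains a closed neighborhood.

\begin{claim}\label{cl:trivial} For every $i$, either $M\subseteq G_i$ or $M\cap G_i=\emptyset$.
\end{claim}

\begin{proof} Suppose that $x\in M\cap G_i$ and $x'\in M\setminus G_i$. Enumerate $M=\{x_k:k\in\w\}$ computably in $w$. Below, closures are taken in $\mu$, and a basic set is a finite intersection of sets $M\cap G_l$.

Choose a basic set $U_0\ni x$ with $x'\notin\overline{U_0}$, and then a basic set $V_0\ni x'$ with $\overline{V_0}\cap\overline{U_0}=\emptyset$. Assume that $U_k,V_k$ are finite unions of basic sets with disjoint closures. If $x_k\notin\overline{V_k}$, add to $U_k$ the first basic neighborhood of $x_k$ whose closure misses $\overline{V_k}$. Otherwise $x_k\notin\overline{U_k}$, and we add to $V_k$ the first basic neighborhood of $x_k$ whose closure misses $\overline{U_k}$. This defines $U_{k+1},V_{k+1}$.

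The sets $U=\bigcup_kU_k$ and $V=\bigcup_kV_k$ form an open partition of $M$. The relation $x_k\in G_l$ is arithmetical and the construction is computable in a fixed finite jump of this relation. So $U$ is arithmetical. Since $x\in U$ and $x'\in V$ differ in finitely many coordinates, there are points $u\in U$ and $v\in V$ that differ in just one coordinate $k\ge|\sigma|$. The set of all $z\in Z$ such that replacing $u(k)$ by $z$ gives a point of $U$ is a nonempty proper arithmetical clopen subset of $Z$. This contradicts the assumption on $Z$.
\end{proof}

Since $M$ is finely dense in $P_\sigma$ and the sets $G_i$ are finely open, Claim~\ref{cl:trivial} gives $(*)$.
\end{proof}

\begin{theorem}\label{t:power} Let $Z$ be a computable countable space, $\Y$ a countable family of represented spaces, and $A\subseteq\w$. A generic point of $Z^\w$ is $\Y$-quasi-minimal over $A$ in each of the following cases:
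\begin{itemize}
\item[(a)] $Z$ is $n$-Brown and $\Y$ consists of $S(n+1)$-spaces;
\item[(b)] $Z$ is connected and $\Y$ consists of submetrizable spaces;
\item[(c)] $Z$ is arithmetically connected, $\Y$ consists of metrizable spaces, and $A=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof} Replacing a subbase by the sequence of its finite intersections does not change the degree of any point. So we may assume that the members of $\Y$ are represented by bases. If $D$ is full above $\sigma$, then deleting the first $|\sigma|$ coordinates maps $D\cap P_\sigma$ homeomorphically onto a full subset of $Z^\w$. In cases (a) and (b), Lemmas~\ref{l:brown} and \ref{l:connected} show that $F$ is constant on $D\cap P_\sigma$. In case (c), Lemma~\ref{l:arith} gives $(*)$ directly. Now apply Lemma~\ref{l:criterion}.
\end{proof}

\begin{example} The Golomb space, represented by the arithmetic progressions with coprime first term and difference, is a computable countable Brown space (see \cite{CLP}). For this space and $n=1$, Theorem~\ref{t:power}(a) gives the result of \cite{JG} mentioned in the Introduction.
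\end{example}

\section{Some properties of the spaces associated with trees}\label{s:trees}

In this section we associate a space $X_S$ with every computable tree $S\subseteq\w^{<\w}$, possibly empty. It is obtained from the Baire space by joining any two basic open sets with a tree of new points. For $S=\emptyset$ each such tree is a single point, and $X_S$ is a relative of Bing's space \cite{Bing}. The general device of producing connectedness by inserting copies of one badly separated configuration everywhere is classical; see \cite{Ury}, \cite{Hewitt}.

Consider the alphabet $\Lambda=\w\times\w^{<\w}$. The {\em height} of a letter $(k,t)$ is $k$. Let $N=\Lambda^\w$, and for a finite word $u$ let $[u]=\{x\in N:u\sqsubseteq x\}$. Fix a computable sequence $(a_k,b_k)_{k\ge1}$ that lists all pairs of nonempty finite words, in such a way that the letters of $a_k$ and $b_k$ have heights less than $k$. To obtain it, take any computable list of the pairs and delay each pair as long as necessary by repeating a pair of words with letters of height $0$.

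Let $S^+$ be the set of all $t\in\w^{<\w}$ whose proper initial segments belong to $S$. Thus $S^+$ consists of $\emptyset$ and the sequences $t\cat j$ with $t\in S$ and $j\in\w$. The elements of
$$C=\{(k,t):k\ge1,\ t\in S^+\}\subseteq\Lambda$$
are called {\em junctions}. A junction $(k,t)$ has two {\em stems}, which are the nonempty words
$$
\lambda(k,t)=\begin{cases}a_k&\mbox{if }t=\emptyset,\\ \langle(k,s),(k,t)\rangle&\mbox{if }t=s\cat i,\end{cases}
\qquad\quad
\rho(k,t)=\begin{cases}\langle(k,t)\rangle&\mbox{if }t\in S,\\ b_k&\mbox{if }t\notin S.\end{cases}
$$
For $c=(k,t)\in C$ and $j,m\in\w$ put
$$L_j(c)=[\lambda(c)\cat(k,t\cat j)],\qquad R_j(c)=[\rho(c)\cat(k,t\cat j)],\qquad O_m(c)=\{c\}\cup\bigcup_{j\ge m}\big(L_j(c)\cup R_j(c)\big).$$

\begin{definition} The space $X_S$ is the disjoint union $N\cup C$ with the base consisting of the sets $[u]$ and $O_m(c)$, indexed by the words $u$ and the pairs $(c,m)$. Its subspace $Z_S$ consists of the junctions and of those $x\in N$ which are eventually equal to the letter $(0,\emptyset)$.
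\end{definition}

The set $N$ is open and dense in $X_S$ and carries its usual topology. The set $Z_S$ is dense in $X_S$ and is a computable countable space.

\begin{lemma}\label{l:qP} The space $X_S$ is effective quasi-Polish.
\end{lemma}

\begin{proof} The points of $Z_S$ provide the required dense sequence. Define a decidable order $\preceq$ on the indices by the following three clauses: $v\preceq u$ if $u\sqsubseteq v$; $(c,m')\preceq(c,m)$ if $m\le m'$; and $v\preceq(c,m)$ if $v$ extends the word defining $L_j(c)$ or $R_j(c)$ for some $j\ge m$. This order implies inclusion of the corresponding sets. Every set $J=\Nb(x)$ has the following properties, which are implications of the permitted form:
\begin{itemize}
\item[(i)] $J$ is nonempty, upward closed and downward directed with respect to $\preceq$;
\item[(ii)] if $u\in J$, then $u\cat e\in J$ for some letter $e$;
\item[(iii)] if $(c,m)\in J$, then $J$ contains $(c,m+1)$ or the word defining $L_m(c)$ or $R_m(c)$.
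\end{itemize}
Conversely, let $J$ satisfy (i)--(iii). If $J$ contains a word, then by (i) and (ii) the words in $J$ are exactly the initial segments of some $x\in N$, and every element of $J$ lies above one of them. Hence $J=\Nb(x)$. If $J$ contains no word, then by (i) and (iii) it contains all pairs $(c,m)$ for some junction $c$. By directedness it contains nothing else, so $J=\Nb(c)$.
\end{proof}

\begin{lemma}\label{l:conn}
\begin{enumerate}
\item If $n\ge1$ and $S=\{t\in\w^{<\w}:|t|<n-1\}$, then $Z_S$ is $n$-Brown.
\item Every nonempty proper clopen subset of $Z_S$ computes an infinite branch of $S$.
\end{enumerate}
\end{lemma}

\begin{proof} All sets and closures in this proof are taken in $Z_S$. A junction lies in $\overline{[w]}$ for each of its stems $w$, and $R_j(k,t)=[\lambda(k,t\cat j)]$ for $t\in S$. Therefore
\begin{itemize}
\item[(i)] $(k,\emptyset)\in\overline{[a_k]}$;
\item[(ii)] $(k,t)\in\overline{[b_k]}$ for $t\in S^+\setminus S$;
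\item[(iii)] $(k,t\cat j)\in\overline{O_m(k,t)}$ for $t\in S$ and $j\ge m$.
\end{itemize}
For any nonempty open sets $U,V$ there is $k$ with $[a_k]\subseteq U$ and $[b_k]\subseteq V$.

1. For such $U,V,k$, downward induction on $|t|$ using (ii) and (iii) gives $(k,t)\in\theta^{n-|t|}(V)$ for $|t|\le n-1$. By (i), $\overline U$ meets $\theta^n(V)$. As $U$ is arbitrary, $\theta^{n+1}(V)=Z_S$.

2. Let $U$ be a nonempty proper clopen set, let $V$ be its complement, and choose $k$ as above. The set $H=\{t\in S^+:(k,t)\in U\}$ is computable from $U$. It contains $\emptyset$ by (i) and is contained in $S$ by (ii). By (iii), each $t\in H$ has an immediate successor in $H$. Choosing the least such successor at every step, we obtain a branch of $S$.
\end{proof}

For $t\in\w^{<\w}$ and $f\in\w^\w$ we write $t\ge f$ if $t(i)\ge f(i)$ for all $i<|t|$.

\begin{proposition}\label{p:sep} Let $f\in\w^\w$ and $n\ge1$.
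\begin{itemize}
\item[(a)] If $S$ contains all $t\ge f$ with $|t|<n-1$, then $X_S$ is an $S(n)$-space.
\item[(b)] If $S$ contains all $t\ge f$, then $X_S$ is submetrizable.
\end{itemize}
\end{proposition}

\begin{proof} Let $N_k$ be the clopen set of all $x\in N$ whose first letter has height at most $k$, and let $C_k$ be the set of junctions of height at most $k$. Note that $O_0(c)\cap N\subseteq N_k$ for $c\in C_k$. We say that a property holds {\em near} a point $p\in X_S$ if it holds on $O\cap N$ for some neighborhood $O$ of $p$.

Fix distinct points $p,q\in X_S$. We first separate them in a way that respects all junctions up to some height.

\begin{claim}\label{cl:start} Suppose that $p\in N$ or that $p,q\in C$. Then there are $k_0\in\w$ with $p,q\in N_{k_0}\cup C_{k_0}$ and a clopen subset $Q$ of $N$ such that
\begin{itemize}
\item[(i)] $Q$ is a union of sets $[v]$, where all letters of $v$ have heights at most $k_0$;
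\item[(ii)] the characteristic function of $Q$ equals $1$ near $p$, equals $0$ near $q$, and is constant near every $c\in C_{k_0}$.
\end{itemize}
\end{claim}

\begin{proof} Choose $k_1$ with $p,q\in N_{k_1}\cup C_{k_1}$.

First let $p\in N$. Take a word $v\sqsubseteq p$ such that $q\notin[v]$, $|v|\ge3$, and $v$ is longer than $a_k$ and $b_k$ for all $k\le k_1$. Let $k_0$ be the maximum of $k_1$ and the heights of the letters of $v$, and put $Q=[v]$. If $k_1<k\le k_0$, then $v$ contains a letter of height $k_0$, which occurs in neither $a_k$ nor $b_k$. All stems other than the words $a_k,b_k$ have length at most $2$. So no stem $w$ of a junction $c\in C_{k_0}$ extends $v$. Hence $[v]$ meets at most one of the sets $[w\cat e]$, $e\in\Lambda$, and $c$ has a neighborhood missing $Q$. This gives (i) and (ii).

Now let $p=(k,t)$ and $q$ be junctions, and put $k_0=k_1$. The sets
$$E_m=\{(k,s)\in\Lambda:t\cat j\sqsubseteq s\mbox{ for some }j\ge m\}$$
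decrease and have empty intersection. Fix $m$ such that $E=E_m$ contains neither $q$ nor any letter of the words $a_l,b_l$ with $l\le k_0$. Put
$$Q=\bigcup\{L_i(k,s)\cup R_i(k,s):s\in S^+,\ (k,s\cat i)\in E\}.$$
The words defining these cylinders have bounded length, so $Q$ is clopen in $N$. Their letters have heights at most $k$, so (i) holds. If $c=p$ or $c\in C\cap E$, then $O_m(c)\cap N\subseteq Q$.

It remains to show that any other junction $c=(k',t')\in C_{k_0}$, in particular $q$, has a neighborhood missing $Q$. For such $c$, none of the letters $e_j=(k',t'\cat j)$ lies in $E$. Let $w'$ be a stem of $c$ and suppose that $[w'\cat e_j]$ meets $Q$. Then $w'\cat e_j$ is comparable with a word $w\cat e$, where $w$ is a stem of a junction $(k,s)$ and $e=(k,s\cat i)\in E$. As $e_j\ne e$, either $w\cat e\sqsubseteq w'$ or $w'\cat e_j\sqsubseteq w$.

In the first case $e$ occurs in $w'$ after the first position. By the choice of $m$, the word $w'$ is neither $a_{k'}$ nor $b_{k'}$. So $w'$ is the two-letter stem of $c$, whose second letter is $c$. Then $c=e\in E$, contrary to the assumption.

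In the second case $e_j$ occurs in $w$ after the first position. Either $w\in\{a_k,b_k\}$, or $w$ is the two-letter stem of $(k,s)$ and $e_j=(k,s)$. In the latter event $(k,s)\notin E$ and $(k,s\cat i)\in E$, which forces $e_j=p$. Thus $e_j$ is $p$ or a letter of $a_k$ or $b_k$, and this is possible for only finitely many $j$.
\end{proof}

In case (a) put $d=1$. In case (b) put $d=0$ and take $n=1$.

\begin{claim}\label{cl:g} There is a locally constant function $g:N\to\{0,\dots,n\}$ such that $g=0$ near $p$, $g=n$ near $q$, and near each junction any two values of $g$ differ by at most $d$.
\end{claim}

\begin{proof} Replacing $g$ by $n-g$ interchanges $p$ and $q$, so we may assume that Claim~\ref{cl:start} applies. On $N_{k_0}$ put $g(x)=0$ for $x\in Q$ and $g(x)=n$ otherwise. This meets the requirements at $p$, at $q$ and at the junctions in $C_{k_0}$.

For $x\in N$ let $x^{\le k}$ be the longest, possibly infinite, initial segment of $x$ whose letters have heights at most $k$. We extend $g$ to the sets $N_k$, $k>k_0$, by induction, keeping the following property:
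\begin{itemize}
\item[$(\dagger_k)$] for $x\in N_k$ the value $g(x)$ depends only on $x^{\le k}$.
\end{itemize}
Property $(\dagger_{k_0})$ follows from Claim~\ref{cl:start}(i).

Let $k>k_0$ and let $g$ be defined on $N_{k-1}$. If $e$ is a letter of height $k$ and $x\in[a_k\cat e]$, then $x\in N_{k-1}$ and $x^{\le k-1}=a_k$. By $(\dagger_{k-1})$, the function $g$ takes a single value $\alpha$ on all these sets $[a_k\cat e]$. Likewise it takes a single value $\beta$ on all the sets $[b_k\cat e]$ with $e$ of height $k$.

Put $\gamma_0=\alpha$. Obtain $\gamma_{i+1}$ from $\gamma_i$ by a step of length $d$ towards $\beta$, staying at $\beta$ once it is reached. For $s\in\w^{<\w}$ put
$$\psi(s)=\begin{cases}\gamma_{|s|}&\mbox{if }s\ge f,\\ \beta&\mbox{otherwise.}\end{cases}$$
For $x\in N_k\setminus N_{k-1}$ let $g(x)=\psi(s)$ if the second letter of $x$ is $(k,s)$, and let $g(x)=0$ if the second letter has height different from $k$. The extended function is locally constant and satisfies $(\dagger_k)$.

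Consider a junction $c=(k,t)$. On every $L_j(c)$ the function $g$ equals $\psi(t)$; for $t=\emptyset$ this holds because $\psi(\emptyset)=\alpha$. If $t\in S$, then $g$ equals $\psi(t\cat j)$ on $R_j(c)$. For $j\ge f(|t|)$ this value is independent of $j$ and differs from $\psi(t)$ by at most $d$. If $t\notin S$, then $g$ equals $\beta$ on every $R_j(c)$. Here $\psi(t)=\beta$ unless $t\ge f$. By the hypothesis on $S$, the latter can happen only in case (a) with $|t|\ge n-1$, and then $|\gamma_{|t|}-\beta|\le1$ because $|\alpha-\beta|\le n$. So the requirement at $c$ is met, and the induction is complete.
\end{proof}

For $1\le i\le n+1$ let $U_i$ be the open set of all points of $X_S$ near which $g<i$. Then $p\in U_1$. Since $N$ is dense, every neighborhood of a point of $\overline{U_i}$ contains some $x\in N$ with $g(x)<i$. By Claim~\ref{cl:g}, it follows that $\overline{U_i}\subseteq U_{i+d}$ for $i\le n$ and that $q\notin\overline{U_n}$. This proves (a).

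In case (b), the set $U_1$ is clopen and separates $p$ from $q$. So the rectangles $U\times(X_S\setminus U)$ with clopen $U$ cover the complement of the diagonal in $X_S\times X_S$. By second countability, countably many of them suffice. The corresponding characteristic functions give a continuous injection of $X_S$ into the Cantor cube, which proves (b).
\end{proof}

\section{Main Results}\label{s:main}

We begin with case (1) of Theorem~\ref{t:main}, for which we use a proper subspace of a power. Its building block is the convergent sequence with two limits, the telophase space of \cite{KNP}.

\begin{theorem}\label{t:T1} There is an effective quasi-Polish $T_1$-space that is Hausdorff-quasi-minimal over every $A\subseteq\w$.
\end{theorem}

\begin{proof} Let $Z=\w\cup\{\mathsf l,\mathsf r,\bot\}$ be the computable countable space with the subbase
$$I_m=\{m\},\qquad L_m=\{\mathsf l\}\cup\{j\in\w:j\ge m\},\qquad R_m=\{\mathsf r\}\cup\{j\in\w:j\ge m\}\qquad(m\in\w).$$
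The only neighborhood of $\bot$ is $Z$, and $Z\setminus\{\bot\}=L_0\cup R_0$ is an open $T_1$-subspace. Reading the name of a subbasic set as the statement that its index belongs to $J$, we see that the sets $J=\Nb(z)$ are defined by the conditions
$$
\begin{gathered}
L_m\Leftrightarrow I_m\vee L_{m+1},\qquad R_m\Leftrightarrow I_m\vee R_{m+1},\\
I_m\wedge(L_{m+1}\vee R_{m+1})\Rightarrow\mbox{false},\qquad L_0\wedge R_0\Rightarrow\textstyle\bigvee_jI_j.
\end{gathered}
$$
Indeed, if some $I_m$ holds, they force $J=\Nb(m)$. Otherwise they force $J$ to be $\Nb(\mathsf l)$, $\Nb(\mathsf r)$ or $\emptyset$.

Identify $\w$ with the binary tree $2^{<\w}$, listed level by level. Let $P\subseteq Z^\w$ consist of the labelings $x:2^{<\w}\to Z$ such that $x(\emptyset)\ne\bot$ and, for every node $u$,
$$x(u\cat0)\ne\bot\ \Leftrightarrow\ x(u)\in L_0,\qquad\quad x(u\cat1)\ne\bot\ \Leftrightarrow\ x(u)\in R_0.$$
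Call a node {\em live} if its label is not $\bot$. The label of a node determines which of its children are live, and every live node has a live child. So the initial segments of elements of $P$ form a computable tree $T$ in which every node has incomparable extensions, and $P$ is the set of branches of $T$. The conditions defining $P$ are implications of the permitted form. Completing each $\sigma\in T$ by the label $0$ at all further live nodes gives a computable dense sequence. Hence $P$ is effective quasi-Polish. The first node at which two elements of $P$ differ is live for both of them, so $P$ is a $T_1$-space.

We verify the hypothesis of Lemma~\ref{l:criterion} for a Hausdorff space $Y$. Let $D$ be full above $\sigma\in T$. After extending $\sigma$, we may assume that it labels exactly the nodes of length less than some $k$. It then determines the set $W$ of live nodes of length $k$. Let $\tau_{\mathsf l}$ and $\tau_{\mathsf r}$ be the extensions of $\sigma$ to the nodes of length $k$ that label all of $W$ by $\mathsf l$ and by $\mathsf r$, respectively.

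Take any $x\in D\cap P_{\tau_{\mathsf l}}$ and $x'\in D\cap P_{\tau_{\mathsf r}}$. For $m\in\w$ define $x_m\in P_\sigma$ as follows. For $u\in W$ put $x_m(u)=m$, let $x_m$ agree with $x$ on the extensions of $u\cat0$, and let it agree with $x'$ on the extensions of $u\cat1$. Label all other nodes of length at least $k$ by $\bot$. For $u\in W$, the labeling $x$ equals $\bot$ on the extensions of $u\cat1$, and $x'$ equals $\bot$ on the extensions of $u\cat0$. Hence the sequence $(x_m)$ converges both to $x$ and to $x'$.

Thus any open sets $U\ni x$ and $U'\ni x'$ meet in $P_\sigma$. Since $U\cap U'\cap P_\sigma$ is finely open, they also meet in $D$. As $F$ is continuous and $Y$ is Hausdorff, $F(x)=F(x')$. The set $D\cap P_{\tau_{\mathsf r}}$ is nonempty, so $F$ is constant on $D\cap P_{\tau_{\mathsf l}}$. By Lemma~\ref{l:criterion}, the space $P$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}] Case (1) is Theorem~\ref{t:T1}. In the other cases we take the space $X_S^\w$ for a suitable tree $S$. Countable powers preserve the axioms $S(n)$, submetrizability, and the property of being effective quasi-Polish. In view of Lemma~\ref{l:qP}, it suffices to check that $X_S\in\K$ and to find the quasi-minimal points in the subspace $Z_S^\w$.
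\smallskip

(2) Let $S=\{t:|t|<n-1\}$. By Proposition~\ref{p:sep}(a), $X_S$ is an $S(n)$-space. By Lemma~\ref{l:conn}(1), $Z_S$ is $n$-Brown, and Theorem~\ref{t:power}(a) applies.
\smallskip

(3) Let $S=\{\emptyset\}\cup\{t\ne\emptyset:|t|\le t(0)\}$. For each $n$, Proposition~\ref{p:sep}(a) with the constant function $f=n$ shows that $X_S$ is an $S(n)$-space. The tree $S$ has no infinite branch. So $Z_S$ is connected by Lemma~\ref{l:conn}(2), and Theorem~\ref{t:power}(b) applies.
\smallskip

(4) By a theorem of Kleene (see \cite[Chapter III]{Sacks}), there is a computable tree $K\subseteq\w^{<\w}$ that has an infinite branch $f$ but no hyperarithmetical infinite branch. Consider the computable tree
$$S=\{t\in\w^{<\w}:\mbox{there is }u\in K\mbox{ with }|u|=|t|\mbox{ and }u(i)\le t(i)\mbox{ for all }i<|t|\}.$$
It contains all $t\ge f$, so $X_S$ is submetrizable by Proposition~\ref{p:sep}(b).

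If $h$ is an infinite branch of $S$, then the nodes of $K$ that are bounded coordinatewise by $h$ form an infinite finitely branching tree. Its leftmost infinite branch is computable in the Turing jump of $h$. Hence $S$ has no arithmetical infinite branch. By Lemma~\ref{l:conn}(2), $Z_S$ is arithmetically connected, and Theorem~\ref{t:power}(c) applies.
\end{proof}

\begin{remark} In every case the quasi-minimal points form a comeager subset of a nonempty Polish space without isolated points. Since a degree contains only countably many sets, for each family $\Y$ we obtain continuum many $\Y$-quasi-minimal degrees.
\end{remark}

Kihara, Ng and Pauly \cite{KNP} proved that for every countable family $\Y$ of represented $T_1$-spaces there is a $\Y$-quasi-minimal enumeration degree. Every degree occurs in the countable power of the Sierpi\'nski space, which is effective quasi-Polish. Together with Theorem~\ref{t:main}, this covers the whole chain from the Introduction.

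\begin{corollary}[Separation of the classical axioms] Let $\K$ and $\LL$ be two of the classes of $T_0$, $T_1$, Hausdorff, Urysohn, submetrizable and metrizable spaces, with $\LL$ strictly smaller than $\K$. Then $\K$ contains an $\LL$-quasi-minimal effective quasi-Polish space.
\end{corollary}

The last two results show that the hypotheses in Theorem~\ref{t:power}(b) and the absence of an oracle in Theorem~\ref{t:main}(4) are necessary.

\begin{corollary}[Characterization of connectedness] A computable countable space $Z$ is connected if and only if for every $A\subseteq\w$ and every countable family $\Y$ of represented submetrizable spaces, a generic point of $Z^\w$ is $\Y$-quasi-minimal over $A$.
\end{corollary}

\begin{proof} One implication is Theorem~\ref{t:power}(b). For the other, let $\chi:Z\to\{0,1\}$ be a continuous surjection. Let $A$ code the pairs $(E,b)$ such that $E\subseteq\w$ is finite and $\chi=b$ on $\bigcap_{i\in E}B_i$. For every $x\in Z^\w$, the point $\chi\circ x$ of the Cantor cube satisfies $\Nb(\chi\circ x)\le_e\Nb(x)\oplus A$. The fibers of the map $x\mapsto\chi\circ x$ are finely nowhere dense, so $\Nb(\chi\circ x)\not\le_eA$ for a generic $x$.
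\end{proof}

\begin{proposition}\label{p:oracle} For every represented submetrizable space $X$ there is a set $A\subseteq\w$ over which $X$ is not metrizable-quasi-minimal.
\end{proposition}

\begin{proof} Let $Y$ be the set $X$ with a coarser metrizable topology. It is separable, so it has a countable base $(B_i^Y)_{i\in\w}$. Let $A$ code the pairs $(E,i)$ with $E$ finite and $\bigcap_{j\in E}B_j\subseteq B_i^Y$. Then $\Nb_Y(x)\le_e\Nb_X(x)\oplus A$ for all $x\in X$. So every point $x$ that is $\{Y\}$-quasi-minimal over $A$ satisfies $\Nb_Y(x)\le_eA$, and there are only countably many such points. Let $\Y$ consist of $Y$ and the one-point subspaces of $X$ formed by these points. No point of $X$ is $\Y$-quasi-minimal over $A$.
\end{proof}

\end{document}
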